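# Computing the natural operations in intersection cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chataur and Tanré identified the natural operations in intersection cohomology with the cohomology of perverse Eilenberg–MacLane spaces, and made two conjectures about it. We compute this cohomology over every prime field, for every finite poset, every monotone source perversity and every target perversity. We prove their first conjecture for all rings containing a field, and their second conjecture together with its odd-primary analogue. Over the integers we disprove the first conjecture by an explicit operation. The counterexample and the perversity bounds are both detected on compact pseudomanifolds.

## 1. Introduction

### Previous results

Let $P$ be a poset. A perversity is a function $\bar p:P\to\mathbb Z\cup\{\pm\infty\}$ vanishing on maximal elements. Chataur and Tanré [CT] define the blown-up intersection cohomology $\mathscr H^*_{\bar p}(X;R)$ of a simplicial set $X$ over the nerve $\operatorname{Ner}P$. For a pseudomanifold it is the hypercohomology of Deligne's sheaf. They construct a representing object $K(R,n,\bar p)$ and prove
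$$\operatorname{Nat}(\mathscr H^n_{\bar p},\mathscr H^m_{\bar q})\cong \mathscr H^m_{\bar q}(K(R,n,\bar p);R).\tag{1}$$
Operations need not be additive. Restriction to the regular part gives the underlying classical operation:
$$\rho:\mathscr H^m_{\bar q}(K(R,n,\bar p);R)\longrightarrow H^m(K(R,n);R).$$

For $P=[d]=\{0<\dots<d\}$ and Goresky–MacPherson (GM) perversities, they propose the following.

* **Conjecture 1.** The map $\rho$ is injective.
* **Conjecture 2.** For $R=\mathbb Q$, the groups (1) form the free graded commutative perverse algebra on one generator of degree $n$ and perversity $\bar p$. For $R=\mathbb F_2$, they form the polynomial algebra on Serre's generators, where $Sq^i$ changes a perversity $\bar w$ to $\min(2\bar w,\bar w+i)$.

They establish Conjecture 1 for $d=1$ when $m\le n$ or $\bar p=0$. I know of no further progress on either conjecture.

The other known results construct particular operations. Goresky [G] defined Steenrod squares with target perversity $2\bar p$. Chataur, Saralegi-Aranguren and Tanré [CST1] lowered this to $\min(2\bar p,\bar p+i)$, as conjectured by Goresky and Pardon [GP]. Chataur and Cirici [CC] constructed a perverse $E_\infty$-structure on Deligne's sheaves.

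### New results

Call $\bar p$ *monotone* if $s\le t$ implies $\bar p(s)\ge\bar p(t)$. GM perversities are monotone, since $i\in[d]$ has codimension $d-i$.

A cocycle of degree $n$ has perverse degree at most $n$, so $K(R,n,\bar p)=K(R,n,\min(\bar p,n))$. **We therefore always normalize the source perversity so that $\bar p\le n$.** Conjecture 2 has to be read with this normalization.

Let $k$ be a prime field of characteristic $\ell\geq 0$. A *letter* is an operation $Sq^i$ with $i\ge1$ if $\ell=2$, or $\beta^\epsilon\mathcal P^i$ with $\epsilon\in\{0,1\}$ and $(\epsilon,i)\neq(0,0)$ if $\ell$ is odd. There are no letters if $\ell=0$.

By Serre and Cartan [Se, Ca], for $n\ge1$ the algebra $H^*(K(k,n);k)$ is free graded commutative (polynomial if $\ell=2$) on classes $I\iota$. Here $I$ runs over the admissible words in which each $Sq^i$ acts on a class of degree $>i$ and each $\beta^\epsilon\mathcal P^i$ acts on a class of degree $>2i$. Let $\mathcal M_n$ be the resulting monomial basis. For $0\le r\le n$, define the *$r$-weight* of generators by
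$$w_r(\iota)=r,\qquad w_r(\gamma x)=\min\bigl(\ell\, w_r(x),\ w_r(x)+|\gamma|\bigr)\quad(\gamma\text{ a letter}),$$
and extend it additively to monomials. Write $w_{\bar p}(\mu)$ for the perversity $s\mapsto w_{\bar p(s)}(\mu)$.

**Theorem A.** *Let $P=[d]$ and $n\geq1$. Let $\bar p$ be monotone and $\bar q$ arbitrary. If $R$ contains a field, then $\rho$ is injective. If $R=k$ is a prime field, the image of $\rho$ has basis*
$$\{\mu\in\mathcal M_n:\ |\mu|=m,\ w_{\bar p}(\mu)\le\bar q\}.$$

Since $\rho$ is multiplicative, this proves Conjecture 2.

**Theorem B.** *Let $P$ be any finite poset and $n\ge1$. Let $\bar p$ be monotone and $\bar q$ arbitrary. Over a prime field $k$,*
$$\operatorname{Nat}(\mathscr H^n_{\bar p},\mathscr H^m_{\bar q})\cong\bigoplus_{\mu\in\mathcal M_n}\mathscr H^{m-|\mu|}_{\bar q-w_{\bar p}(\mu)}(\operatorname{Ner}P;k).$$

**Theorem C.** *Conjecture 1 is false for $R=\mathbb Z$. For $d\ge23$, take the GM perversities $p_i=\max(4-i,0)$ and $q_i=\max(21-i,0)$ on $[d]$. There is a nonzero operation $\mathscr H^8_{\bar p}\to\mathscr H^{36}_{\bar q}$ whose underlying classical operation is zero. It restricts to a nonzero operation $\mathscr H^8_4\to\mathscr H^{36}_{21}$ for $P=[1]$.*

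**Theorem D.** *Let $P=[1]$, let $R=\mathbb Z$ or $\mathbb F_\ell$, and let $1\le p\le n$.*

1. *Every nonzero operation $\mathscr H^n_p\to\mathscr H^m_q$ is nonzero on some compact PL pseudomanifold whose singular set is a manifold.*
2. *If $\theta\in H^m(K(R,n);R)$ is not in the image of $\rho$, there are such a pseudomanifold $X$ and a class $u\in\mathscr H^n_p(X)$ for which $\theta(u|_{X^{\rm reg}})$ is not the restriction of a class in $\mathscr H^m_q(X)$.*

Thus the bounds in Theorem A cannot be improved even on pseudomanifolds.

Operations are always understood in the sense of [CT]. We do not classify operations defined only on pseudomanifolds, and we do not compute all the integral groups (1).

## 2. Removing one stratum

We write $N(-;A)$ for normalized cochains, with integer coefficients if none are specified. We write $Z^n$ for $n$-cocycles and $\tau_{\le q}$ for the canonical truncation. The normalized total complex of a cosimplicial complex is $\operatorname{Tot}$, and $\pi^s$ is the cohomology of a cosimplicial group.

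### Definitions

We recall the definitions of [CT] for $P=[d]$. Only the *regular* simplices matter. These are the joins $\Delta^{a_0}*\dots*\Delta^{a_d}$ with $a_i\ge-1$ and $a_d\ge0$. Their morphisms are tuples of order-preserving maps. A presheaf on this category will be called a *$d$-space*; it is a "restricted simplicial set" in [CT]. A $0$-space is a simplicial set.

Let $c\Delta^a=\Delta^{a+1}$ be the cone, with its apex last. The blown-up complex of a regular simplex is
$$N(c\Delta^{a_0})\otimes\dots\otimes N(c\Delta^{a_{d-1}})\otimes N(\Delta^{a_d})\otimes A.$$
A product of faces $\sigma_0\times\dots\times\sigma_d$ has a *perverse degree* along each $i<d$. It is $-\infty$ if $\sigma_i$ contains the apex, and $\sum_{j>i}\dim\sigma_j$ otherwise. For $\bar q=(q_0,\dots,q_{d-1})$, a cochain is *$\bar q$-allowable* if it is supported on products of perverse degree $\le\bar q$.

The cochains $\omega$ for which both $\omega$ and $\delta\omega$ are allowable form a complex of presheaves $C_{\bar q}$. Put
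$$\widetilde N_{\bar q}(X;A)=\operatorname{Hom}(X,C_{\bar q}),\qquad \mathscr H^*_{\bar q}=H^*\widetilde N_{\bar q},\qquad K(A,n,\bar p)=Z^nC_{\bar p}.$$
The factorwise cup product adds perversities [CST2, Proposition 4.2]. In any fixed degree, infinite values of a perversity can be replaced by $-1$ or by a large integer.

A map is an *equivalence* if it induces isomorphisms on $\mathscr H^*_{\bar q}$ for all $\bar q$ and all coefficients.

### The recursion

Let $d\geq1$. Fixing $a_0=a$ in a $d$-space $X$ gives a $(d-1)$-space $X_a$. These form a simplicial object $X_\bullet$ augmented over $X_{-1}$. The regular part is the simplicial set $X^{\rm reg}=X_{-1,\dots,-1}$. We write $\bar q=(q,\bar q')$.

The next lemma is a simplicial form of Deligne's construction.

**Lemma 2.1.** *We have*
$$(C_{\bar q})_a=\{\omega\in N(c\Delta^a)\otimes C_{\bar q'}:\ \omega|_{\Delta^a}\in N(\Delta^a)\otimes\tau_{\le q}C_{\bar q'}\}.\tag{2}$$
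*Consequently $\widetilde N_{\bar q}(X)$ is the standard homotopy pullback complex of*
$$\widetilde N_{\bar q'}(X_{-1})\xrightarrow{\ \alpha\ }\operatorname{Tot}\widetilde N_{\bar q'}(X_\bullet)\longleftarrow\operatorname{Tot}\tau_{\le q}\widetilde N_{\bar q'}(X_\bullet).\tag{3}$$
*As a graded group, it is the sum of the two outer terms and a shift of the middle term. The projections to the outer terms are multiplicative.*

*Proof.* Write $\omega=\sum_\sigma 1_\sigma\otimes\omega_\sigma$, where $\sigma$ runs over the faces of $c\Delta^a$. The coefficient of $1_\sigma$ in $\delta\omega$ is $\pm\delta\omega_\sigma$ plus a signed sum of the $\omega_{\sigma'}$ over facets $\sigma'$ of $\sigma$. Hence the conditions along the indices $i\ge1$ say that every $\omega_\sigma$ lies in $C_{\bar q'}$. The condition along $0$ says that, for $\sigma\subset\Delta^a$, neither $\omega_\sigma$ nor $\delta\omega_\sigma$ has a component of degree $>q$. This is (2).

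A natural cochain on $X$ is determined by its coefficients on the apex, on the faces $\Delta^a$, and on the faces $c\Delta^a$. These give the three summands. The differential is as stated because the chain complex of $c\Delta^a$ is the mapping cylinder of the augmentation of the chain complex of $\Delta^a$. The two projections are restriction to the apex and to the base. ∎

Put $E^{s,t}_{\bar q'}(X)=\pi^s\mathscr H^t_{\bar q'}(X_\bullet)$. The following facts follow from (3) and the first-quadrant spectral sequences of its terms.

**(a)** There is a long exact sequence
$$\dots\to\mathscr H^m_{(q-1,\bar q')}(X)\to\mathscr H^m_{(q,\bar q')}(X)\to E^{m-q,q}_{\bar q'}(X)\to\mathscr H^{m+1}_{(q-1,\bar q')}(X)\to\cdots$$

**(b)** If $q\ge m$, then $\mathscr H^m_{\bar q}(X)=\mathscr H^m_{\bar q'}(X_{-1})$. If all $q_i\ge m$, this group is $H^m(X^{\rm reg})$.

**(c)** A map $X\to Y$ is an equivalence if $X_{-1}\to Y_{-1}$ is one and all the induced maps on $E^{s,t}_{\bar q'}$ are isomorphisms.

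**(d)** For the terminal $d$-space, $\mathscr H^*_{\bar q}(*;R)$ is $R$ in degree $0$ if $\bar q\ge0$, and is zero otherwise.

**Lemma 2.2.** *For all $X$, $\bar p$ and $j$, the projection $X\times C^j_{\bar p}\to X$ is an equivalence.*

*Proof.* Let $J$ be the $d$-space of order-preserving maps from the vertices of a simplex to $\{0,1\}$. We first show by induction on $d$ that $X\times J\to X$ is an equivalence. This is classical for $d=0$.

Let $J'$ be the corresponding $(d-1)$-space. Then $J_{-1}=J'$. For $a\ge0$, the restriction $J_a\to(\Delta^1)_a$ has fibre $J'$ over the constant map $0$, and terminal fibres elsewhere. By induction, $\mathscr H^t_{\bar q'}(X_a\times J_a)$ is the group of functions $(\Delta^1)_a\to\mathscr H^t_{\bar q'}(X_a)$. The Eilenberg–Zilber theorem and (c) prove the claim. Hence $J$-homotopic maps induce the same map in cohomology.

For a simplex $f$ of $J$, define a $0$-cochain by $e_f(v_0,\dots,v_d)=f(v_i)$, where $i$ is the least index for which $v_i$ is not an apex. When $v_i$ is not an apex, $e_f$ does not depend on the later coordinates. Thus $e_f\in C^0_{\bar 0}$. The map $(f,\omega)\mapsto e_f\smile\omega$ is a $J$-homotopy from zero to the identity of $C^j_{\bar p}$. ∎

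In particular, cohomologous cocycles $X\to K(A,n,\bar p)$ induce the same map in cohomology. Yoneda's lemma then gives (1), also when the source and target coefficients differ.

## 3. The structure of perverse Eilenberg–MacLane spaces

Write $A[j]$ for the simplicial abelian group $a\mapsto Z^jN(\Delta^a;A)$. It is the standard model of $K(A,j)$. Let $\mathbb D^i$ be the complex $\mathbb Z\xrightarrow{=}\mathbb Z$ in degrees $i,i+1$. We use three elementary facts.

* For a complex $M$, there is a natural isomorphism $Z^n(\mathbb D^i\otimes M)\cong M^{n-i-1}$.
* For fixed $a\ge0$, a retraction $c\Delta^a\to\Delta^a$ gives a splitting $N(c\Delta^a)=N(\Delta^a)\oplus N(c\Delta^a,\Delta^a)$. The second summand is a finite sum of complexes $\mathbb D^i$. The first is $\mathbb Z$ plus such a sum.
* The simplicial group $a\mapsto N^i(\Delta^a)$ is additively contractible.

In this section let $K=K(A,n,\bar p)$, $r=p_0$ and $C=C_{\bar p'}$, with $0\le r\le n$. Put
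$$L_a=Z^n\bigl(N(\Delta^a)\otimes\tau_{\le r}C\bigr).$$
Restriction to the base and inclusion give maps, natural in $a\ge0$,
$$K_a\longrightarrow L_a\longleftarrow Z^{n-r}N(\Delta^a)\otimes Z^rC=K(A[n-r]_a,\,r,\,\bar p').\tag{4}$$

**Lemma 3.1.** *Both maps in (4) are equivalences, and remain so after taking the product with any $(d-1)$-space.*

*Proof.* Fix $a$. By (2), $K_a\cong L_a\times Z^n(N(c\Delta^a,\Delta^a)\otimes C)$. The second factor is a finite product of presheaves $C^j$.

Next decompose $N(\Delta^a)$ as above. If $r<n$, the summand $\mathbb Z$ contributes nothing to $L_a$, and a summand $\mathbb D^i$ contributes $(\tau_{\le r}C)^{n-i-1}$. This vanishes if $i+1<n-r$ and equals $C^{n-i-1}$ if $i+1>n-r$. The summands with $i+1=n-r$ together contribute $Z^{n-r}N(\Delta^a)\otimes Z^rC$.

If $r=n$, the summand $\mathbb Z$ contributes the right-hand term of (4), and the others contribute presheaves $C^j$. In both cases Lemma 2.2 applies. ∎

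**Lemma 3.2.** *If $\bar p$ is monotone, the map $\alpha$ in (3) is a quasi-isomorphism for $X=K$.*

*Proof.* Let $Y$ be a $(d-1)$-space with indices $a_1,\dots,a_d$. For $1\le i\le d$ and $b\ge0$, let $Y^{i,b}$ be the presheaf in the remaining indices obtained by setting $a_1=\dots=a_{i-1}=-1$ and $a_i=b$. For $i=d$ it is a set.

Apply Lemma 2.1 repeatedly to the left-hand summand of (3). This shows that $Y\mapsto\widetilde N^m_{\bar q'}(Y)$ is a finite sum of retracts of functors, each of which factors through some $Y\mapsto Y^{i,b}$. The retracts come from normalization.

Every functor preserves simplicial homotopies. It therefore suffices to prove that each augmentation $K^{i,b}_\bullet\to K^{i,b}_{-1}$ is a simplicial homotopy equivalence. The augmented cosimplicial group $\widetilde N^m_{\bar q'}(K_\bullet)$ is then exact for every $m$, which proves the lemma.

Put $D=C^{i,b}$. For $i<d$, formula (2) and the splittings above give
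$$D\cong\tau_{\le p_i}C_{(p_{i+1},\dots,p_{d-1})}\ \oplus\ \bigoplus_j\mathbb D^j\otimes M_j$$
for some abelian presheaves $M_j$. For $i=d$ the same holds with first summand $A$ in degree $0$. By monotonicity, the first summand lies in degrees $\le r$. Therefore
$$D=\tau_{\le r}D\oplus\bigoplus_{j\ge r}\mathbb D^j\otimes M_j.$$
Using (2) again, we obtain, naturally in $a\ge-1$,
$$K^{i,b}_a\cong Z^n\bigl(N(\Delta^{a+1})\otimes\tau_{\le r}D\bigr)\ \oplus\ \bigoplus_{j\ge r}N^{n-j-1}(c\Delta^a,\Delta^a)\otimes M_j.$$

The first summand is the décalage (index shift) of a simplicial object, so its extra degeneracy contracts it onto its augmentation. The functor $N^0(c\Delta^a,\Delta^a)$ is constant. For $h\ge1$, the functor $N^h(c\Delta^a,\Delta^a)=N^{h-1}(\Delta^a)$ is contractible and vanishes at $a=-1$. So every summand contracts onto its augmentation. ∎

Combining the two lemmas with (3) gives the main reduction.

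**Theorem 3.3.** *For monotone $\bar p$ and any abelian groups $A$ and $R$, there is a natural zigzag of quasi-isomorphisms*
$$\widetilde N_{\bar q}(K(A,n,\bar p);R)\ \simeq\ \operatorname{Tot}\tau_{\le q_0}\widetilde N_{\bar q'}\bigl(K(A[n-p_0]_\bullet,\,p_0,\,\bar p');R\bigr).$$

The same proofs give a weak equivalence $K(A,n)\simeq|K(A[n-p_0]_\bullet,p_0)|$ on regular parts. Under these identifications, $\rho$ forgets the truncation and restricts to regular parts.

**Corollary 3.4.** *Let $\bar p$ be monotone. Raising $\bar q$ at indices where $p_i=0$ and $q_i\ge0$ does not change $\mathscr H^*_{\bar q}(K(A,n,\bar p);R)$.*

*Proof.* Use Theorem 3.3 and induction on $d$. If $p_0=0$, each $K(A[n]_a,0,\bar0)$ is a constant presheaf. By (d) its cohomology lies in degree $0$, so a nonnegative truncation has no effect. ∎

In particular, $\rho$ is an isomorphism when $\bar p=0$ and $\bar q\ge0$. So $\rho$ agrees with restriction along $K(R,n,\bar0)\to K(R,n,\bar p)$, which is how [CT] formulate Conjecture 1.

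## 4. The calculation for one singular stratum

Let $V$ be a finite-dimensional vector space over the prime field $k$, and put $U_n(V)=H^*(K(V,n);k)$. For $n\ge1$ this algebra is freely generated by one copy $I\cdot V^*$ of $V^*$ for each word $I$ of §1. The words are additive operations. Hence the weights $w_0,\dots,w_n$ define a multigrading of $U_n(V)$ that is **natural in $V$**.

Fix $0\le r\le n$ with $n\geq1$, and let $S_a=K(V[n-r]_a,r)$. This simplicial space has a spectral sequence
$$E_2^{s,t}=\pi^sH^t(S_\bullet;k)\Longrightarrow U_n^{s+t}(V).$$
Let $\operatorname{Fil}_q\subset U_n(V)$ be the image of $H^*(\operatorname{Tot}\tau_{\le q}N(S_\bullet;k))$.

**Proposition 4.1.** *This spectral sequence degenerates at $E_2$, and $\operatorname{Fil}_q$ is spanned by the monomials of $r$-weight at most $q$.*

*The same holds if $k=\mathbb F_2$, $r\ge2$ and $V$ is a finitely generated free abelian group, provided the words ending in $Sq^1$ are omitted.*

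*Proof.* If $r=0$, the spectral sequence has one row and all weights are zero. Assume $r\ge1$.

**Step 1: monomials of weight at most $q$ lie in $\operatorname{Fil}_q$.** These estimates are essentially those of Araki, Singer and Sawka [A, Si, Sa]. We include a proof.

In degree $m$, $\operatorname{Fil}_q$ is the kernel of restriction to the $(m-q-1)$-st stage of the skeletal filtration of $|S_\bullet|$. An operation of degree $e$ therefore maps $\operatorname{Fil}_q$ into $\operatorname{Fil}_{q+e}$. The filtration is multiplicative. Also $V^*\subset\operatorname{Fil}_r$, because $S_a$ is a point for $a<n-r$.

It remains to show that every letter maps $\operatorname{Fil}_q$ into $\operatorname{Fil}_{\ell q}$. Write $D_\ell M=(M^{\otimes\ell})_{h\Sigma_\ell}$. If $M$ has cohomology in degrees $\le q$, then $D_\ell M$ has cohomology in degrees $\le\ell q$. The natural $E_\infty$-structure on cochains thus gives natural maps
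$$D_\ell\,\tau_{\le q}N(S_a;k)\to\tau_{\le\ell q}N(S_a;k).$$
The cochains of $|S_\bullet|$ are the homotopy limit of the $E_\infty$-algebras $N(S_a;k)$. Hence the structure map
$$D_\ell\operatorname{Tot}\tau_{\le q}N(S_\bullet;k)\to\operatorname{Tot}N(S_\bullet;k)$$
factors through $\operatorname{Tot}\tau_{\le\ell q}N(S_\bullet;k)$. The value of any letter on a class $x$ of degree $m$ is the image of a class in $H^*(D_\ell(k[-m]))$ under $D_\ell(x)$ and the structure map [M]. This proves Step 1.

**Step 2: a dimension count.** We follow Cartan's bar construction method, keeping track of weights. Let $U_n^{m,t}(V)$ be the part of degree $m$ and $r$-weight $t$. It suffices to prove
$$\dim E_2^{s,t}\le\dim U_n^{s+t,t}(V).\tag{5}$$
Indeed, summing over $s+t=m$ and comparing with the abutment forces equality and degeneration. The inclusion of Step 1 is then an equality by dimension.

We induct on $n\ge r$, for all $V$ simultaneously. Suppose $n=r$. Then $S_\bullet$ is constant. Each letter $\gamma$ in a generator acts on a class $x$ with $|\gamma|\le(\ell-1)|x|$, so weight equals degree. This gives (5).

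Assume the proposition for $n$. Its $E_2^{s,t}$ is then naturally isomorphic to $U_n^{s+t,t}(V)$. The simplicial group $V[n+1-r]$ is additively homotopy equivalent to the diagonal of $(a,b)\mapsto(V[1]_b)[n-r]_a$. By Eilenberg–Zilber and the spectral sequence of a double complex, the dimension of $E_2^{s,t}$ for $n+1$ is at most
$$\sum_b\dim\pi^bU_n^{s+t-b,\,t}(V[1]_\bullet).\tag{6}$$

Since $V[1]$ is the nerve of $V$, the complex $U_n(V[1]_\bullet)$ is the cobar complex of the Hopf algebra $U_n(V)$. This is a tensor product of monogenic Hopf algebras on primitive generators. In characteristic $\ell>0$, the dual of a polynomial factor is a tensor product of truncated polynomial algebras of height $\ell$.

The standard Ext calculations now show that a generator of degree $g$ and weight $w$ contributes a free graded commutative algebra (polynomial if $\ell=2$). Its generators have the following total degrees and weights, where $i\ge0$.

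| Case | (total degree, weight) |
|---|---|
| $\ell=0$, or $\ell$ and $g$ both odd | $(g+1,\ w)$ |
| $\ell=2$ | $(2^ig+1,\ 2^iw)$ |
| $\ell$ odd, $g=2e$ | $(\ell^ig+1,\ \ell^iw)$ and $(\ell^{i+1}g+2,\ \ell^{i+1}w)$ |

Compare this with the generating words for $n+1$. Applied to a class of degree $n$, these words satisfy the inequalities of §1 weakly. If equality holds at one letter, admissibility forces equality at every letter to its left. It also allows a Bockstein only in the leftmost of these letters.

So each generating word for $n+1$ arises uniquely from a generating word $I$ for $n$, with $g=n+|I|$. In the three cases of the table, the words arising from $I$ are respectively
$$I;\qquad Sq^{2^{i-1}g}\cdots Sq^gI;\qquad \mathcal P^{\ell^{i-1}e}\cdots\mathcal P^eI\ \text{ and }\ \beta\mathcal P^{\ell^ie}\cdots\mathcal P^eI.$$
A prefix starting with index $i-1$ is empty when $i=0$. All these words are generating words for $n+1$. Since $w\le g$, each added letter multiplies the weight by $\ell$. Their degrees and weights are therefore exactly those in the table.

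Thus (6) equals $\dim U_{n+1}^{s+t,t}(V)$, which proves (5).

For free abelian $V$ and $n\ge2$, Serre's generators are those not ending in $Sq^1$. The correspondence above preserves that condition, so the same proof applies. ∎

## 5. Proof of Theorem A

Give $U_0(V)=k^V$ weight zero. Let $U_n(V)_{\le\bar q}$ be the part of $U_n(V)$ on which $w_{\bar p}\le\bar q$. It is a direct summand, naturally in $V$.

**Proposition 5.1.** *For monotone $\bar p$ and finite-dimensional $V$, the map $\rho$ is an isomorphism from $\mathscr H^*_{\bar q}(K(V,n,\bar p);k)$ onto $U_n(V)_{\le\bar q}$.*

*Proof.* We induct on $d$. The case $d=0$ is trivial, and the case $n=0$ follows from (d). Put $r=p_0$ and consider restriction to regular parts:
$$\mathcal C'=\operatorname{Tot}\widetilde N_{\bar q'}\bigl(K(V[n-r]_\bullet,r,\bar p');k\bigr)\longrightarrow\mathcal C=\operatorname{Tot}N\bigl(K(V[n-r]_\bullet,r);k\bigr).$$

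By induction, on levelwise cohomology this is the inclusion of the cosimplicial direct summand $U_r(V[n-r]_\bullet)_{\le\bar q'}$. It is therefore injective on $E_2$. The spectral sequence of $\mathcal C$ degenerates by Proposition 4.1. Hence so do those of $\mathcal C'$ and of its levelwise truncation at $q_0$.

It follows that $H^*\mathcal C'\to H^*\mathcal C$ is injective on associated graded groups. It is thus injective and strictly compatible with the filtrations. The cohomology of the truncation injects onto the corresponding filtration step of $H^*\mathcal C'$. By Theorem 3.3, $\rho$ is therefore injective, with image
$$\operatorname{im}(H^*\mathcal C')\cap\operatorname{Fil}_{q_0}.$$

Lemmas 3.1 and 3.2 identify $H^*\mathcal C'$ with $\mathscr H^*_{\bar q'}(K(V,n,\bar p');k)$. By induction its image is $U_n(V)_{\le\bar q'}$. Proposition 4.1 shows that the intersection is $U_n(V)_{\le\bar q}$. ∎

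Taking $V=k$ proves Theorem A for prime fields.

Now let $R$ be any $k$-vector space. Let $N_*^{\bar q}(X)$ be the colimit, over the simplices of $X$, of the duals of the finite-dimensional complexes $C_{\bar q}(\Delta;k)$. This functor preserves colimits, and
$$\widetilde N_{\bar q}(X;R)=\operatorname{Hom}_k(N_*^{\bar q}(X),R).$$
By Proposition 5.1, the map
$$H_*(K(V,n);k)\to H_*N_*^{\bar q}(K(V,n,\bar p))$$
is surjective for finite-dimensional $V$. Passing to the filtered colimit gives surjectivity for $V=R$. Applying $\operatorname{Hom}_k(-,R)$ completes the proof of Theorem A. ∎

**Remark 5.2.** Monotonicity cannot be dropped. Take $d=n=2$, $\bar p=(1,2)$ and $\bar q=(0,1)$. By Lemma 3.1, the middle and right terms of (3) for $K(k,2,\bar p)$ are quasi-isomorphic to those for $K(k,2,(1,1))$. By Theorem A, the three terms of (3) then have $H^2$ equal to $0$, $k$ and $0$. The connecting homomorphism gives a nonzero element of $\ker\rho$ in degree $3$.

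## 6. A Künneth theorem and the proof of Theorem B

Use coefficients in $k$, and put $\mathbf H(X)=\bigoplus_{\bar q\in\mathbb Z^d}\mathscr H^*_{\bar q}(X)$. By (d), this is an algebra over
$$T=\mathbf H(*)=k[t_0,\dots,t_{d-1}],$$
where $t_i$ raises the $i$-th perversity by one.

Let $K=K(V,n,\bar p)$, with $\bar p$ monotone, $n\geq1$ and $V$ finite-dimensional. Proposition 5.1 says that $\mathbf H(K)\cong T\otimes_kU_n(V)$, naturally in $V$. A monomial $\mu$ is placed in perversity $w_{\bar p}(\mu)$.

**Proposition 6.1.** *For every $d$-space $X$, the cross product $\mathbf H(X)\otimes_T\mathbf H(K)\to\mathbf H(X\times K)$ is an isomorphism.*

*Proof.* We induct on $d$. For $d=0$ this is the usual Künneth theorem, since $U_n(V)$ has finite type.

Let $\mathbf N(X)=\bigoplus_{\bar q}\widetilde N_{\bar q}(X)$. Multiplication by $t_0$ is injective on this complex. Choose cocycles representing the monomials $\mu$. Multiplication by them gives a $T$-linear chain map, with the appropriate shifts,
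$$\Phi:\bigoplus_\mu\mathbf N(X)\longrightarrow\mathbf N(X\times K).$$
It suffices to show that $\Phi$ is a quasi-isomorphism both after inverting $t_0$ and modulo $t_0$. For then $t_0$ acts bijectively on the cohomology of the cone of $\Phi$, and the localization of that cohomology is zero.

By (b), $\mathbf H(Y)[t_0^{-1}]=\mathbf H(Y_{-1})[t_0^{\pm1}]$ for every $Y$. The first assertion therefore follows by induction.

Put $T'=T/t_0$ and $\mathbf E(Y)=\pi^*\mathbf H(Y_\bullet)$. Lemma 2.1 identifies $H^*(\mathbf N(Y)/t_0)$ multiplicatively with $\mathbf E(Y)$. Since $t_0$ is injective on $\mathbf H(K)$, the module $\mathbf E(K)=\mathbf H(K)/t_0$ is $T'$-free on the monomials. So we must show that
$$\mathbf E(X)\otimes_{T'}\mathbf E(K)\to\mathbf E(X\times K)\tag{7}$$
is an isomorphism. By Lemma 3.1 we may replace $K_a$ by $K'_a=K(V[n-r]_a,r,\bar p')$, where $r=p_0$.

If $r\ge1$, induction and Proposition 5.1 give, naturally in $a$,
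$$\mathbf H(K'_a)=T'\otimes_kU_r(V[n-r]_a),\qquad \mathbf H(X_a\times K'_a)=\mathbf H(X_a)\otimes_kU_r(V[n-r]_a).$$
Eilenberg–Zilber and the Künneth theorem over $k$ show that (7) is an isomorphism.

If $r=0$, then $K'_a$ is the constant presheaf $V[n]_a$. Eilenberg–Zilber gives
$$E_{\bar q'}(X\times K)=H^*(K(V,n);E_{\bar q'}(X))=E_{\bar q'}(X)\otimes_kU_n(V),$$
where the last equality uses finite type. Again (7) is an isomorphism. ∎

*Proof of Theorem B.* A regular simplex of $\operatorname{Ner}P$ is one that ends at a maximal element. Morphisms of regular simplices preserve this element. Both sides of the theorem therefore split over the maximal elements, and we may assume that $P$ has a greatest element.

List $P$ in order of decreasing $\bar p$, breaking ties by a linear extension of $P$. Since $\bar p$ is monotone, this gives an order-preserving bijection $P\to[d]$, and $\bar p$ is monotone on $[d]$.

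A simplex of $\operatorname{Ner}P$ has the same blown-up complex and the same perverse degrees over $P$ and over $[d]$. As a $d$-space, the Eilenberg–MacLane object over $P$ is therefore $\operatorname{Ner}P\times K(k,n,\bar p)$. Apply Proposition 6.1 with $X=\operatorname{Ner}P$, and then (1). ∎

## 7. The integral counterexample

### Test objects

For a simplicial space $S_\bullet$, put $h^*_q(S)=H^*(\operatorname{Tot}\tau_{\le q}N(S_\bullet;R))$. For a $1$-space $X$, Lemma 2.1 gives a multiplicative map
$$\lambda:\mathscr H^*_q(X)\to h^*_q(X_\bullet).$$
It is an isomorphism if $|X_\bullet|\to X_{-1}$ is a weak equivalence.

Given simplicial sets $F$ and $B$, let $Y=(\Delta^0*F)\times B$, with singular part $\Delta^0\times B$. Its simplices of type $(a,b)$ form the set $F_b\times B_{a+b+1}$. For fixed $b$ this is an iterated décalage, which contracts onto the term $a=-1$. For fixed $a\geq 0$, restriction to the first $a+1$ vertices gives a weak equivalence $Y_a\to F\times B_a$. Hence
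$$\mathscr H^*_q(Y)\cong h^*_q(F\times B_\bullet).\tag{8}$$
The same holds after dividing both sides by a group that acts on $F$ and acts freely on $B$.

### Construction of the operation

Use the perversities $\bar p,\bar q$ of Theorem C. Coefficients are integral unless stated otherwise.

There is a natural additive Bockstein
$$\tilde\beta:\mathscr H^m_{\bar w}(X;\mathbb F_2)\to\mathscr H^{m+1}_{\bar w+1}(X;\mathbb Z),\qquad 2\tilde\beta=0.$$
To define it, lift a cocycle to the integral cochain $\hat\omega$ with values $0$ and $1$, and take $\delta\hat\omega/2$. The differential raises perverse degrees by at most one. So every $\bar w$-allowable cochain lies in $\widetilde N_{\bar w+1}$, which gives additivity and $2\tilde\beta=0$. If $\omega=\delta\gamma$ in $\widetilde N_{\bar w}(X;\mathbb F_2)$, then $\hat\omega=\delta\hat\gamma+2\eta$ with $\eta\in\widetilde N_{\bar w+1}$. Thus $\tilde\beta$ is well defined.

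After reduction mod $2$, Theorem A supplies operations $(Sq^2u)^2$ and $Sq^6u$ on $\mathscr H^8_{\bar p}$. They are additive, by Proposition 5.1 for $V=\mathbb F_2^2$. Applying $\tilde\beta$ gives additive operations
$$v(u)=\tilde\beta\bigl((Sq^2u)^2\bigr)\in\mathscr H^{21}_{(13,11,9,5,1,\dots,1)},\qquad \tilde\beta Sq^6u\in\mathscr H^{15}_{(9,9,\dots,9)}.$$

We now lower the first perversity of $\tilde\beta Sq^6$. In degrees $4,\dots,9$, the integral cohomology of $K(\mathbb Z,4)$ is $\mathbb Z,0,0,\mathbb Z/2,\mathbb Z,\mathbb Z/3$ [Ca]. Hence $H^9(K(A,4))$ is killed by $3$ for every finitely generated free abelian group $A$. By (a), (b) and Lemma 3.1, the map
$$\mathscr H^{15}_{(8,9,\dots,9)}(K(A,8,\bar p))\to\mathscr H^{15}_{(9,9,\dots,9)}(K(A,8,\bar p))$$
has kernel and cokernel killed by $3$. It is therefore bijective on elements killed by $2$.

Taking $A=\mathbb Z$, we obtain a unique lift $z$ of $\tilde\beta Sq^6$ to perversity $(8,9,\dots,9)$ with $2z=0$. Uniqueness for $A=\mathbb Z^2$ shows that $z$ is additive. Define
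$$\theta(u)=v(u)\smile z(u).$$
This has degree $36$ and perversity $(21,20,18,14,10,\dots,10)$, which is at most $\max(\bar q,10)$. By Corollary 3.4 it determines an operation $\theta:\mathscr H^8_{\bar p}\to\mathscr H^{36}_{\bar q}$.

In ordinary cohomology, $\tilde\beta(x^2)$ is divisible by $2$, because $Sq^1(x^2)=0$. Since $2z=0$, it follows that $\rho(\theta)=0$.

### The operation is nonzero

Regard a $1$-space as a $d$-space that uses only the strata $0$ and $d$. Then $v$, $z$ and $\theta$ restrict to operations on $\mathscr H^8_4$ with target perversities $13$, $8$ and $21$. Let $K=K(\mathbb Z,8,4)$ be the corresponding $1$-space, with fundamental class $u_1$.

**Lemma 7.1.** *The class $v(u_1)$ is not divisible by $2$ in $\mathscr H^{21}_{13}(K)$.*

*Proof.* Suppose $v(u_1)=2y$. Let $\bar y\in H^{21}(K(\mathbb Z,8);\mathbb F_2)$ be the reduction of $\rho(y)$. It represents the second Bockstein of $x^2$, where $x=Sq^2\iota$.

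For a mod $2$ class $x$ of even degree, the second Bockstein of $x^2$ is $x\,Sq^1x+Sq^{|x|}Sq^1x$ modulo the image of $Sq^1$ [M, Proposition 6.8]. Therefore
$$\bar y\equiv Sq^2\iota\cdot Sq^3\iota+Sq^{10}Sq^3\iota\pmod{\operatorname{im}Sq^1}.$$
Modulo decomposables, the image of $Sq^1$ is spanned by generators whose leftmost square has odd degree. So the generator $Sq^{10}Sq^3\iota$ occurs in $\bar y$.

We have $w_4(Sq^3\iota)=7$, and hence $w_4(Sq^{10}Sq^3\iota)=14$. But $\bar y\in\operatorname{Fil}_{13}$ by Theorem 3.3. This contradicts Proposition 4.1. ∎

Let $F=\mathbb{HP}^2$, with generator $f\in H^4(F)$. Let $B$ be the $7$-skeleton of a finite-type model of $K(\mathbb Z,4)$, with fundamental class $b$. The class $\zeta=\tilde\beta Sq^2b\in H^7(B)$ is not divisible by $2$, since $Sq^3b\ne0$. For $Y=(\Delta^0*F)\times B$, formula (8) gives
$$\mathscr H^*_q(Y)=\bigoplus_{0\le i\le2,\ 4i\le q}H^*(B)f^i.$$

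Put $u_2=bf\in\mathscr H^8_4(Y)$. Then $v(u_2)=0$ for degree reasons. Since $\mathscr H^*_8(Y)=H^*(F\times B)$, we can compute $z(u_2)$ classically. The Cartan formula gives $z(u_2)=\zeta f^2$.

On $K\times Y$, the additivity of $v$ and $z$ yields
$$\theta(u_1+u_2)-\theta(u_1)=v(u_1)\times\zeta f^2.\tag{9}$$
The levelwise Künneth theorem and Eilenberg–Zilber give
$$\operatorname{Tot}\tau_{\le21}N(K_\bullet\times F\times B_\bullet)\ \simeq\ \bigoplus_{i=0}^2\bigl(\operatorname{Tot}\tau_{\le21-4i}N(K_\bullet)\bigr)\otimes N(B)\,f^i.$$
The cohomology of the summand $i=2$ contains $\mathscr H^{21}_{13}(K)\otimes H^7(B)$ as a subgroup. The image of (9) under $\lambda$ is the element $v(u_1)\otimes\zeta$ of this subgroup. It is nonzero, because neither factor is divisible by $2$. So $\theta\ne0$, and Theorem C is proved. ∎

## 8. Proof of Theorem D

We detect classes on bundles with finite structure group. Put $j=n-p$, and use coefficients in $R$.

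**Step 1: reduction to simplicial spaces.** For $d=1$, the simplicial space $L_\bullet$ of §3 represents the $n$-cocycles of $\operatorname{Tot}\tau_{\le p}N(-;R)$. The object representing $(n-1)$-cochains is a finite sum of objects $N^i(\Delta^a)\otimes M$, with $M$ independent of $a$. It is thus contractible in the direction $a$, so cohomologous cocycles give simplicially homotopic maps to $L_\bullet$.

For a truncation functor $\tau$, put $h^*_\tau(S)=H^*(\operatorname{Tot}\tau N(S_\bullet;R))$. By the preceding paragraph, a class $y\in h^m_\tau(L)$ can be evaluated naturally on classes $u\in h^n_p(S)$.

For part 1, take $\tau=\tau_{\le\min(q,m)}$, and let $y$ correspond to the given operation. For part 2, we have $q<m$ by (b). Take $\tau=\tau_{\le m}/\tau_{\le q}$, and let $y$ be the image of $\theta\in h^m_m(L)$.

In both cases $y\ne0$. It suffices to find a pseudomanifold and a class $u$ with $y(\lambda u)\ne0$.

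For a simplicial $R$-module $A_\bullet$, let $\mathcal C(A)$ be the unnormalized total complex of $\tau N(K(A_\bullet,p);R)$. Let $\overline{\mathcal C}(A)$ be its quotient by the columns $a>m$. By (4), $y$ gives a nonzero element $\bar y$ of the finitely generated abelian group $H^m\overline{\mathcal C}(R[j])$. Choose an integer $\nu\geq2$ such that $\bar y$ is not divisible by $\nu$.

**Step 2: detection by a finite group.** Put $e=2(m+1)^2$ and $G=(\mathbb Z/(\nu\cdot m!))^e$. Let $\xi_1,\dots,\xi_e\in H^1(G;\mathbb Z/\nu)$ be the reductions of the coordinates. They restrict to zero on every subgroup of order at most $m$.

If $j\ge1$, dualizing a truncated free resolution gives an exact sequence of finitely generated $RG$-modules
$$0\to R\to M_{j-1}\to\dots\to M_0\to\Lambda\to0,$$
in which the $M_i$ are $RG$-free and $\Lambda$ is $R$-free. Let $D_\bullet$ be the simplicial module corresponding under Dold–Kan to $R\to M_{j-1}\to\dots\to M_0$. There are equivariant maps
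$$\Lambda\longleftarrow D_\bullet\longrightarrow R[j].$$
The first is a homotopy equivalence after forgetting the action. In each degree, the second is a split surjection with $RG$-free kernel. If $j=0$, take $D=\Lambda=R$.

We claim that $\bar y$ has nonzero image in the hypercohomology group $H^m(G;\overline{\mathcal C}(D))$.

For each $a$, the space $K(D_a,p)$ is the product of $K(R[j]_a,p)$ with copies of a connected space $W_a$. These copies are indexed and permuted by $G$. Its cohomology in degree $t$ splits as
$$\bigoplus_{\Sigma\subset G}\widetilde H^t\bigl(K(R[j]_a,p)_+\wedge W_a^{\wedge\Sigma}\bigr).$$
The terms with $|\Sigma|>t$ vanish. The stabilizer of a nonempty subset $\Sigma$ has order at most $|\Sigma|$. Hence, for $t\le m$, the cokernel of the injection $H^t(K(R[j]_a,p))\to H^t(K(D_a,p))$ is a sum of modules induced from subgroups of order at most $m$.

Let $Q$ be the cone of $\overline{\mathcal C}(R[j])\to\overline{\mathcal C}(D)$. It is an iterated extension of shifts of at most $(m+1)^2$ such cokernels. Therefore $Q\otimes^{\mathbf L}_{\mathbb Z}\mathbb Z/\nu$ is an iterated extension of shifts of at most $e$ modules over $(\mathbb Z/\nu)G$ of the same kind.

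By Shapiro's lemma, each $\xi_i$ annihilates the $G$-cohomology of each of these modules. The long exact sequences then show that $\xi=\xi_1\cdots\xi_e$ annihilates $H^*(G;Q\otimes^{\mathbf L}\mathbb Z/\nu)$.

Suppose the claim fails. Then $1\times\bar y$ comes from $H^{m-1}(G;Q)$. Consequently
$$\xi\times\bar y=0\quad\text{in }H^{m+e}\bigl(G;\overline{\mathcal C}(R[j])\otimes^{\mathbf L}\mathbb Z/\nu\bigr).$$
Pull back along $\mathbb Z^e\to G$. The class $\xi$ becomes the top class of a torus, and the action on the coefficients is trivial. So $\bar y$ reduces to zero modulo $\nu$, contrary to the choice of $\nu$. This proves the claim.

Now consider the simplicial spaces
$$S_a=(EG_a\times K(D_a,p))/G,\qquad S'_a=(EG_a\times K(\Lambda,p))/G.$$
Eilenberg–Zilber gives $h^*_\tau(S)=H^*(G;\mathcal C(D))$. By the claim, the map $S\to K(R[j]_\bullet,p)\to L$ defines a class on which $y$ is nonzero.

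Since $D\to\Lambda$ is a homotopy equivalence, the same description shows that $S\to S'$ induces isomorphisms on $h_\tau$ and $h_p$. So there is $u'\in h^n_p(S')$ with $y(u')\ne0$.

**Step 3: passage to manifolds.** The spaces $BG$ and $(EG\times K(\Lambda,p))/G$ are connected and have finite type. Each therefore receives an $(m+2)$-connected map from a closed PL manifold of arbitrarily large dimension. One takes the boundary of a regular neighbourhood of a finite skeleton in a large Euclidean space.

Triangulate these manifolds and order their vertices. The maps can be taken simplicial, since the targets are Kan complexes. Let $B$ and $F$ be the respective $G$-covers. They come with equivariant $(m+2)$-connected maps $B\to EG$ and $F\to K(\Lambda,p)$.

The map $(F\times B_\bullet)/G\to S'$ induces on $\pi^sH^t$ the map
$$H^s(G;H^t(K(\Lambda,p)))\to H^s(B/G;H^t(F)),$$
with local coefficients on the right. This is an isomorphism for $s,t\le m+1$. Hence the map is an isomorphism on $h^m_\tau$. By (8), $u'$ gives a class $u$ on $Y=((\Delta^0*F)\times B)/G$ with $y(\lambda u)\ne0$.

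Finally, put
$$X=((\partial\Delta^1*F)\times B)/G.$$
It is a bundle over $B/G$ whose fibre is the suspension of $F$. It is thus a compact PL pseudomanifold whose singular set is two copies of $B/G$. Folding the suspension retracts $X$ onto $Y$ and preserves strata. So $u$ extends to $X$ with the same nonvanishing property.

The triangulation of $X$ is a finite simplicial complex in which the singular set is a full subcomplex. For such complexes, restriction from singular to simplicial blown-up cohomology is an isomorphism for every perversity [CST3, Main Theorem]. By naturality, the conclusion holds for the topological pseudomanifold $|X|$. ∎
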